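\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\im}{\operatorname{im}}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title[A short proof of analyticity and tautness]
{A short proof of analyticity and tautness\\ for smooth Dupin submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wiesendorf recently proved that a smooth Euclidean submanifold which
is Dupin on the regular part of its unit normal bundle is locally
Nash, has only Morse--Bott squared distance functions, and is
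$\Z_2$-taut if it is compact, connected and embedded. We give a
shorter proof that works directly in every codimension. The Nash
property comes from a count of Taylor coefficients along curvature
circles, which also bounds the degree of an $m$-dimensional Dupin
hypersurface by $2^m m!$. The Morse--Bott property is proved without
analyticity, by following one nondegenerate critical point along a
line of Morse functions supplied by Sard's theorem. Tautness then
follows from the known characterization by the Morse--Bott property.
\end{abstract}
\maketitle

\section{Introduction and main results}

The Dupin condition is a statement about focal points. For a
Euclidean submanifold, the critical points of the squared distance
from a point $q$ form the fiber of the normal exponential map over
$q$, and their Hessian kernels are the kernels of the differential
of this map. Where the principal multiplicities are locally
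constant, the Dupin condition makes these kernels tangent to the
focal hypersurfaces. It says nothing about the remaining points, at
which principal curvatures collide. All the difficulty in relating
it to tautness lies at those points.

Taut submanifolds are Dupin by work of Pinkall \cite{Pinkall} and,
for hypersurfaces, of Miyaoka \cite{Miyaoka}. Their distance
functions are Morse--Bott by Ozawa's theorem \cite{Ozawa}, and
Wiesendorf showed in 2014 that this property characterizes them
\cite{W14}. For hypersurfaces with constant principal
multiplicities, Thorbergsson deduced tautness from the Dupin
condition in the compact embedded case \cite{Thorbergsson}, and
Cecil--Chi--Jensen deduced algebraicity \cite{CCJ}. Chi proved
algebraicity of compact taut submanifolds \cite{Chi}. The survey
\cite{Cecil} gives a full account. The general case was settled by
Wiesendorf in \cite{W26}, and our purpose is to simplify that proof.

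Let $f:M^m\to\R^n$ be a smooth immersion of a manifold without
boundary. We denote the normal bundle by $\nu M$, the shape operator
of $(p,v)\in\nu M$ by $A_v$, and the horizontal lift of $X\in T_pM$
for the normal connection by $X^h$. The unit normal vectors near
which the number of distinct principal curvatures is constant form
an open dense subset $\G_\nu$ of the unit normal bundle. There the
principal curvatures are locally smooth functions $\lambda$ of
constant multiplicity. The only hypothesis is
\begin{equation*}\tag{$D_\nu$}\label{eq:D}
 d\lambda_{(p,\xi)}(X^h)=0
 \quad\text{for all }(p,\xi)\in\G_\nu
 \text{ and }X\in\ker(A_\xi-\lambda I).
\end{equation*}

A function is \emph{Morse--Bott} if its critical set is locally a
submanifold whose tangent spaces are the kernels of the Hessian. An
embedding of a compact manifold is \emph{$\Z_2$-taut} if each Morse
function among the $L_q=\frac12|f-q|^2$ is perfect over $\Z_2$. A
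\emph{Nash} function is a smooth semialgebraic function on an open
semialgebraic set. Nash functions are real-analytic
\cite[Proposition~8.1.8]{BCR}.

\begin{maintheorem}\label{thm:main}
Suppose that the $C^\infty$ immersion $f:M^m\to\R^n$, $1\le m<n$,
satisfies \eqref{eq:D}.
\begin{enumerate}
\item Each point of $M$ has a neighborhood whose image is the graph
of a Nash map. Thus the local image branches are real-analytic, and
$f$ is analytic for an analytic structure on $M$ compatible with the
smooth one.
\item The function $L_q$ is Morse--Bott for every $q\in\R^n$.
\item If $f$ is an embedding and $M$ is compact and connected, then
$f$ is $\Z_2$-taut.
\item If $n=m+1$ and $M$ is connected, then an irreducible
polynomial of degree at most $2^m m!$ vanishes on $f(M)$.
\end{enumerate}
\end{maintheorem}

Parts (1)--(3) are \cite[Theorem~1]{W26}. Part (4) makes the degree
bound of \cite[Theorem~3.1]{W26} explicit.

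The proof in \cite{W26} begins with hypersurfaces. It uses the
analyticity theorem of \cite{CCJ}, and obtains a degree bound by
propagating jets in semialgebraic families and eliminating
quantifiers. After continuing the resulting polynomial relation, it
derives the Morse--Bott property from an analytic splitting lemma and
an asymptotic analysis of Hessian eigenvectors. Tubes then give
higher codimension. We need none of these steps except the
continuation. They are replaced by two elementary arguments, which
are independent of each other.

The first is a dimension count. Along a circle, a polynomial of
degree $k$ becomes a polynomial of degree $2k$ in one variable once a
denominator is cleared. Curvature circles run in $m$ independent
directions, so the Taylor series of such a polynomial on $M$ is
determined by $(2k+1)^m$ coefficients. For large $k$ this is less
than the number of monomials of degree at most $k$ in $m+1$
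variables, and a polynomial relation follows.

The second is a deformation. By Sard's theorem, almost every line in
the space of distance and height functions consists of Morse
functions. We add a growing multiple of the squared distance from a
point $y\in M$ and follow a critical point. For a suitable index this
point cannot run away from $y$, and its critical value increases. The
resulting inequality, applied to a function and to its negative,
gives the Morse--Bott property.

Several ingredients have predecessors. That curvature leaves are
spherical is classical \cite{Pinkall85}. A codimension-two estimate
for focal sets, related to Lemma~\ref{lem:sard}, is attributed to
\cite{CCJ} in the introduction of \cite{Chi}. Counting solutions by
their lowest-order terms is the usual device for linear differential
systems of finite type, and algebraicity along families of curves was
studied for holomorphic functions in \cite{SS}. Our deformation is
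the one underlying Moreau's proximal map \cite{Moreau}.
Lemma~\ref{lem:continuation} is a shortened form of
\cite[Lemmas~3.2 and~3.4]{W26}, from which we take the idea of
choosing a relation of maximal degree and showing it to be locally
constant. The step from (2) to (3) is the same as in \cite{W26} and
rests on the 2014 theorem, stated below as Theorem~\ref{thm:W14}.
Apart from that theorem we use only textbook results.

Section~\ref{sec:focal} draws the two consequences of \eqref{eq:D}
that we need. Sections~\ref{sec:degree} and~\ref{sec:continuation}
prove (1) and (4). Section~\ref{sec:MB}, which can be read directly
after Lemma~\ref{lem:sard}, proves (2) and (3). We assume
\eqref{eq:D} throughout these sections.

\section{Focal geometry on the regular locus}\label{sec:focal}

Let $V$ be the $(n+2)$-dimensional space of functions on $\R^n$
spanned by $1,z_1,\dots,z_n,|z|^2$. It contains all squared distance
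functions and their negatives. When we speak of values on $M$,
critical points or Hessians of $\phi\in V$, we mean those of
$\phi\circ f$. Define $\Phi:\nu M\times\R^2\to V$ by
\[
 \Phi(p,v,c,b)(z)=b-\langle v,z-f(p)\rangle+\tfrac c2|z-f(p)|^2 .
\]
For fixed $p$, these are exactly the elements of $V$ that are
critical at $p$, and the Hessian at $p$ is $H=cI-A_v$. Write a
tangent vector of $\nu M$ as $X^h+W$ with $W\in\nu_pM$. Then
$\dot v=W-df(A_vX)$ by the Weingarten formula, so
\[
 d\Phi(X^h+W,\dot c,\dot b)(z)
 =\dot b-\langle df(HX)+W,z-f(p)\rangle
  +\tfrac{\dot c}2|z-f(p)|^2 .
\]
The gradient of this function on $M$ at $p$ is $-HX$, which is
orthogonal to $\ker H$. We read off
\begin{gather}
 \ker d\Phi=\{(X^h,0,0)\mid X\in\ker H\},\label{eq:kernel}\\
 d(\psi\circ f)_p=0\ \text{ on }\ker H
 \quad\text{for every }\psi\in\im d\Phi.\label{eq:image}
\end{gather}

Suppose that $\lambda$ is a smooth eigenvalue of $A_v$ of constant
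multiplicity $r$ on an open subset of $\nu M$. We call the
hypersurface $\Sigma=\{c=\lambda(p,v)\}$ of $\nu M\times\R^2$ a
\emph{focal sheet} of multiplicity $r$. It has dimension $n+1$.

\begin{lemma}\label{lem:rank}
Along a focal sheet $\Sigma$ of multiplicity $r$, the kernel of
$d\Phi$ is tangent to $\Sigma$. Hence $\Phi|_\Sigma$ has constant
rank $n+1-r$.
\end{lemma}
\begin{proof}
By \eqref{eq:kernel}, tangency means that $d\lambda(X^h)=0$ on the
eigenspace of $\lambda$. By \eqref{eq:D} and homogeneity, this holds
at the positive multiples of vectors in $\G_\nu$. These are dense,
and the eigenspace varies continuously.
\end{proof}

\begin{lemma}[Lines of Morse functions]\label{lem:sard}
Let $0\ne\ell\in V$. For almost every $\psi\in V$, all the functions
$\psi+s\ell$, $s\in\R$, are Morse functions on $M$.
\end{lemma}
\begin{proof}
Let $\pi:V\to V/\R\ell$ be the projection, whose target has dimension
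$n+1$. We must show that $\pi\circ\Phi$ maps $\{\det H=0\}$ to a null
set. Where $\dim\ker H\ge2$, the rank of $\Phi$ is at most $n$ by
\eqref{eq:kernel}, so these are critical points of $\pi\circ\Phi$.
Simple eigenvalues are smooth, so the points with $\dim\ker H=1$ are
covered by countably many focal sheets $\Sigma$ of multiplicity one.
By Lemma~\ref{lem:rank}, every point of such a sheet is critical for
$\pi\circ\Phi|_\Sigma$. Sard's theorem applies in both cases.
\end{proof}

\begin{lemma}[Curvature circles]\label{lem:circles}
Let $(p,\xi)\in\G_\nu$, and let $e$ be a unit eigenvector of $A_\xi$.
There are smooth $\R^n$-valued maps $\tau,\kappa$ near $p$, with
$\tau(p)=df(e)$, such that for each $x$ near $p$ the curve
\begin{equation}\label{eq:circle}
 \sigma_x(t)=f(x)+
 \frac{t\,\tau(x)+\frac12t^2\kappa(x)}{1+\frac14t^2|\kappa(x)|^2}
\end{equation}
is, for small $|t|$, the image of a curve in $M$ through $x$.
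\end{lemma}
\begin{proof}
The eigenvalue $\lambda$ of $e$ defines a focal sheet $\Sigma$, of
multiplicity $r$ say. Shrink $\Sigma$ around
$(p,\xi,\lambda(p,\xi),0)$. By Lemma~\ref{lem:rank} and the constant
rank theorem, $\Phi(\Sigma)$ is then a submanifold of dimension
$n+1-r$, and the fibers of $\Phi|_\Sigma$ form a smooth foliation
with connected $r$-dimensional leaves. By \eqref{eq:kernel}, each
leaf $C$ projects to an immersed submanifold of $M$ with tangent
spaces $\ker H$. In this way it is immersed in $\R^n$.

Let $T\subset V$ be the tangent space of $\Phi(\Sigma)$ at the point
$\Phi(C)$. It lies in $\im d\Phi$ at every point of $C$, so by
\eqref{eq:image} each element of $T$ is constant along $C$. Hence $T$
contains $n-r$ linearly independent functions that vanish along $C$.
Taking linear combinations, we can make all but one of them affine.
Their common zero set is then an $r$-plane or a round $r$-sphere, and
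$C$ is immersed onto an open part of it.

Extend $\xi$ to a smooth unit normal field $\xi(x)$, and $e$ to a
smooth unit eigenvector field $e(x)$ for $\lambda(x,\xi(x))$. Put
$\tau(x)=df(e(x))$. Let $\kappa(x)$ be the mean curvature vector in
$\R^n$ of the leaf through $(x,\xi(x),\lambda(x,\xi(x)),0)$ at that
point. It is smooth in $x$ because the foliation is smooth. Then
\eqref{eq:circle} parametrizes the line or great circle tangent to
$\tau(x)$ in the corresponding plane or sphere.
\end{proof}

\section{A degree bound by counting}\label{sec:degree}

Let $\Pcal_k$ be the space of polynomials on $\R^n$ of degree at most
$k$. A smooth function is \emph{flat} at a point if its Taylor series
there is zero. For $p\in M$, let $I_p$ be the ideal of polynomials
$P$ for which $P\circ f$ is flat at $p$.

\begin{proposition}\label{prop:count}
For every $p\in M$ and every $k\ge0$,
\[
 \dim\Pcal_k/(I_p\cap\Pcal_k)\le(2k+1)^m .
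\]
\end{proposition}
\begin{proof}
If finitely many functions have linearly independent Taylor series at
a point, then so do their jets of some finite order, and this
persists nearby. The left side is therefore lower semicontinuous in
$p$. By density, we may assume that $(p,\xi)\in\G_\nu$ for some
$\xi$. After a Euclidean motion, choose coordinates centered at $p$
in which $f(x)=(x,h(x))$, $Dh(0)=0$, and the standard basis vectors
$e_1,\dots,e_m$ are eigenvectors of $A_\xi$.

Let $P\in\Pcal_k\setminus I_p$, and let $u$ be the nonzero
homogeneous term of lowest degree in the Taylor series of $P\circ f$
at $0$. We claim that $u$ has degree at most $2k$ in each variable
$x_i$. Apply Lemma~\ref{lem:circles} to $e_i$, and let $\gamma(x,t)$
consist of the first $m$ coordinates of $\sigma_x(t)$. Then $\gamma$
is smooth,
\[
 \gamma(x,t)=x+te_i+O(|x|^2+t^2),
\]
and for each $x$ we have $f(\gamma(x,t))=\sigma_x(t)$ when $|t|$ is
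small. Consider
\[
 F(x,t)=\bigl(1+\tfrac14t^2|\kappa(x)|^2\bigr)^k\,
        P\bigl(f(\gamma(x,t))\bigr).
\]
By \eqref{eq:circle}, for each $x$ this agrees near $t=0$ with a
polynomial in $t$ of degree at most $2k$. Thus
$\partial_t^{2k+1}F(x,0)=0$ for all $x$ near $0$, and no monomial
$x^\alpha t^{2k+1}$ occurs in the Taylor series of $F$ at the origin.
The lowest-order term of that series is $u(x+te_i)$. Hence
$\partial_i^{2k+1}u=0$, as claimed.

Now send $P\in\Pcal_k$ to the $(2k+1)^m$ Taylor coefficients of
$P\circ f$ that belong to monomials $x^\alpha$ with all
$\alpha_i\le2k$. By the claim, this linear map has kernel
$I_p\cap\Pcal_k$.
\end{proof}

\section{Continuation of the polynomial relation}
\label{sec:continuation}

Proposition~\ref{prop:count} yields a formal relation at every point,
regular or not. We now show that these relations fit together. Let
$g$ be a smooth function on an open ball $B\subset\R^m$. For
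$Q\in\R[X,Y]$, where $X=(X_1,\dots,X_m)$, put
$\widehat Q(x)=Q(x,g(x))$. Let $J_x$ be the ideal of those $Q$ for
which $\widehat Q$ is flat at $x$.

\begin{lemma}\label{lem:continuation}
Suppose there is an integer $D$ such that every $J_x$ contains a
nonzero polynomial of degree at most $D$. Then there is an
irreducible polynomial $P$ with $J_x=(P)$ for all $x\in B$. In
particular $\widehat P=0$. Moreover, $g$ is Nash.
\end{lemma}
\begin{proof}
The ideal $J_x$ is the kernel of a homomorphism to a ring of formal
power series, so it is prime. A nonzero element $P_x$ of least degree
is therefore irreducible. It generates $J_x$. Otherwise, Gauss's
lemma would make some element of $J_x$ coprime to $P_x$ in
$\R(X)[Y]$, and clearing denominators in B\'ezout's identity would
put a nonzero polynomial in $X$ alone into $J_x$. But such a
polynomial is nowhere flat.

Among the $P_x$, choose one of the largest degree $d\le D$ and call
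it $P$. The set
\[
 Z=\{x\in B\mid P\in J_x\}=\{x\in B\mid J_x=(P)\}
\]
is nonempty and closed in $B$. To see that it is open, let
$x_0\in Z$. Complete $P$ to a basis $P,Q_1,\dots,Q_N$ of the
polynomials of degree at most $d$. The $Q_j$ are linearly independent
modulo $J_{x_0}=(P)$. So there are multi-indices
$\alpha_1,\dots,\alpha_N$ for which the matrix
$(\partial^{\alpha_l}\widehat Q_j)$ is invertible at $x_0$, and hence
on a ball $B'$ around $x_0$. For $x\in B'$, the $Q_j$ are then
independent modulo $J_x$. As $\deg P_x\le d$, we can scale $P_x$ so
that $P_x=P+\sum_ja_j(x)Q_j$. This gives
\begin{equation}\label{eq:relation}
 \partial^\alpha\widehat P+\sum_ja_j\,\partial^\alpha\widehat Q_j=0
 \quad\text{on }B'\text{ for every }\alpha .
\end{equation}
The $a_j$ are smooth by Cramer's rule, and they vanish at $x_0$.
Differentiate \eqref{eq:relation} with respect to $x_i$, and subtract
\eqref{eq:relation} for the multi-index $\alpha+e_i$. What remains is
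$\sum_j(\partial_ia_j)\,\partial^\alpha\widehat Q_j=0$ for every
$\alpha$, so $\partial_ia_j=0$. Thus all $a_j$ vanish on $B'$, and
$B'\subset Z$. We conclude that $Z=B$.

It remains to see that $g$ is semialgebraic. The points $x\in B$ with
$P(x,\cdot)\not\equiv0$ form a dense semialgebraic set $B_0$. By
cylindrical decomposition \cite[Sections~2.3--2.4]{BCR}, $B_0$ is a
finite union of connected semialgebraic sets, on each of which the
real roots of $P(x,\cdot)$ are continuous semialgebraic functions
$\zeta_1<\dots<\zeta_l$. On each such set, the continuous function
$g$ equals one of the $\zeta_j$. So the graph of $g|_{B_0}$ is
semialgebraic, and so is its closure in $B\times\R$, which is the
graph of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (4)]
After a Euclidean motion, write $f$ locally as
$x\mapsto(x,h_1(x),\dots,h_{n-m}(x))$ over a ball, and take $g=h_j$.
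By Proposition~\ref{prop:count}, the polynomials in $\R[X,Y]$ of
degree at most $k$ span a space of dimension at most $(2k+1)^m$
modulo $J_x$. Since $\binom{k+m+1}{m+1}>(2k+1)^m$ for large $k$,
Lemma~\ref{lem:continuation} applies, and $h_j$ is Nash. The
transition map between two graph charts is an analytic graph
parametrization followed by an affine map. These charts therefore
form the required analytic atlas, which proves (1).

If $P$ has degree $d$, the same estimate with $J_x=(P)$ reads
\[
 \binom{k+m+1}{m+1}-\binom{k-d+m+1}{m+1}\le(2k+1)^m
 \qquad(k\ge d).
\]
Comparing coefficients of $k^m$ gives $d\le2^m m!$. In the situation
of (4), the analytic function $P\circ f$ vanishes on a nonempty open
set, and hence on $M$.
\end{proof}

\section{The Morse--Bott property and tautness}\label{sec:MB}

Let $\phi\in V$ be critical at $p$. Choose coordinates $x\in\R^m$
centered at $p$ in which $Df(0)$ is an isometric injection. In this
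section, $\nabla$ and $D^2$ denote the gradient and Hessian in these
coordinates. Put $H_0=D^2\phi(0)$. Let $E_-$ be the sum of the
negative eigenspaces of $H_0$, and let $E_+=E_-^\perp$, so that
$E_+$ includes the kernel. We write $x=(x_-,x_+)$ accordingly.

\begin{lemma}\label{lem:inequality}
If $y$ is sufficiently close to $0$ and $\nabla\phi(y)\perp E_-$,
then $\phi(y)\ge\phi(0)$.
\end{lemma}
\begin{proof}
Let $\ell_y\in V$ be half the squared distance from $f(y)$, so that
$\ell_y(x)=\frac12|f(x)-f(y)|^2$ and $D^2\ell_0(0)=I$. Put
$\mu=\dim E_-$, and choose $\delta>0$ with $H_0\le-3\delta$ on $E_-$.
By continuity, there are a product $K=K_-\times K_+$ of closed balls
about $0$ in $E_-$ and $E_+$, and a neighborhood $\mathcal N$ of
$\phi$ in $V$, with the following properties. On $K$, the map $f$ is
injective and $\|Df\|^2\le2$. For all $y\in K$, $\psi\in\mathcal N$
and $s\in[0,\delta]$, we have at every point of $K$
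\begin{equation}\label{eq:signs}
 D^2(\psi+s\ell_y)\le-\delta\ \text{ on }E_-,\qquad
 D^2(\psi+\delta\ell_y)>0\ \text{ on }E_+ .
\end{equation}
Note that $|\nabla\ell_y|^2\le4\ell_y$ on $K$. Since $\ell_0(0)=0$
and $\ell_0>0$ on $\partial K$, there is an open neighborhood
$U\subset K$ of $0$ such that
\begin{equation}\label{eq:barrier}
 \ell_y(x)>\exp(4)\,\ell_y(x_0)
 \quad\text{for all }x\in\partial K\text{ and }x_0,y\in U.
\end{equation}
Fix $y\in U$ with $\nabla\phi(y)\perp E_-$.

For small $\varepsilon>0$, the function $\phi+\varepsilon\ell_0$ has
a nondegenerate critical point of index $\mu$ at $0$. Such a point
persists under small perturbations. By Lemma~\ref{lem:sard}, we can
therefore find pairs $(\psi,x_0)\in\mathcal N\times U$, arbitrarily
close to $(\phi,0)$, such that $x_0$ is a critical point of $\psi$ of
index $\mu$ and every $\psi+s\ell_y$ is a Morse function.

For such a pair, the implicit function theorem continues $x_0$ to a
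smooth curve $x(s)$ of critical points of $\psi+s\ell_y$, $s\ge0$.
The Hessian $H_s$ of $\psi+s\ell_y$ at $x(s)$ is invertible, has
constant index $\mu$, and satisfies $H_s\dot x=-\nabla\ell_y$. As
long as $x(s)\in K$ and $s\le\delta$, we have $H_s\le-\delta$ on the
$\mu$-dimensional space $E_-$. By the min--max principle, all $\mu$
negative eigenvalues of $H_s$ are then at most $-\delta$. The
positive eigenvalues may be small, but they enter the next estimate
with the favorable sign:
\[
 \frac d{ds}\,\ell_y(x(s))
 =-\langle H_s^{-1}\nabla\ell_y,\nabla\ell_y\rangle
 \le\frac1\delta|\nabla\ell_y|^2\le\frac4\delta\,\ell_y(x(s)).
\]
Hence $\ell_y(x(s))\le\exp(4)\,\ell_y(x_0)$, and by
\eqref{eq:barrier} the curve cannot reach $\partial K$. The pairs
$(x,s)\in K\times[0,\delta]$ with $x$ critical for $\psi+s\ell_y$
form a compact set on which the Hessian is invertible. It follows
that the curve exists on all of $[0,\delta]$.

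The critical value $(\psi+s\ell_y)(x(s))$ has derivative
$\ell_y(x(s))\ge0$, so
$(\psi+\delta\ell_y)(x(\delta))\ge\psi(x_0)$. Let
$(\psi,x_0)\to(\phi,0)$ and pass to a subsequence along which
$x(\delta)$ converges. We obtain a critical point $w\in K$ of
$G=\phi+\delta\ell_y$ with $G(w)\ge\phi(0)$.

By \eqref{eq:signs}, the restriction of $G$ to $\{w_-\}\times K_+$ is
convex, and it is critical at $w$. The restriction to
$K_-\times\{y_+\}$ is concave, and it is critical at $y$ because
$\nabla G(y)=\nabla\phi(y)\perp E_-$. Therefore
\[
 \phi(0)\le G(w)\le G(w_-,y_+)\le G(y)=\phi(y).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:MB}
Every $\phi\in V$ is a Morse--Bott function on $M$.
\end{proposition}
\begin{proof}
Use the coordinates above at a critical point of $\phi$, and put
\[
 S=\{y\mid\nabla\phi(y)\in\ker H_0\}.
\]
This set contains all critical points in the chart. By the implicit
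function theorem, it is near $0$ a submanifold with $T_0S=\ker H_0$.
For $y\in S$, the gradient is orthogonal to both the negative and the
positive eigenspaces of $H_0$. Applying Lemma~\ref{lem:inequality} to
$\phi$ and to $-\phi$, we find that $\phi$ is constant on $S$ near
$0$. There $\nabla\phi(y)$ lies in $T_0S$ and is orthogonal to
$T_yS$. Since $T_yS$ is close to $T_0S$, it vanishes. Thus $S$ is the
critical set near $0$.
\end{proof}

For the last step we use the following result
\cite[Theorem~A and Theorem~2.9]{W14}.

\begin{theorem}[Wiesendorf, 2014]\label{thm:W14}
Let $L$ be a closed connected embedded submanifold of a complete
Riemannian manifold $N$. For $q\in N$, let $E_q(c)=\int_0^1|\dot c|^2$
be the energy on the space of $H^1$-paths from $L$ to $q$. If every
$E_q$ is Morse--Bott, then $E_q$ is a perfect Morse function over
$\Z_2$ whenever $q$ is not a focal point of $L$.
\end{theorem}

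\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Part (2) is contained in Proposition~\ref{prop:MB}. For (3), write a
path from $f(M)$ to $q$ uniquely as $(1-t)f(x)+tq+\omega(t)$, with
$x\in M$ and $\omega\in H^1_0([0,1],\R^n)$. Its energy is
$2L_q(x)+\int_0^1|\dot\omega|^2$. So the path space retracts onto
$M$, and $E_q$ has the same critical points, indices and nullities as
$L_q$. By (2), every $E_q$ is Morse--Bott.
Theorem~\ref{thm:W14} now shows that each Morse function $L_q$ is
perfect over $\Z_2$.
\end{proof}

\section{Remarks and scope}

The two halves of the argument use different consequences of
\eqref{eq:D}. The Morse--Bott property needs only
Lemma~\ref{lem:sard}, and hence only the simple principal curvatures.
The Nash property needs only the families of circles in
Lemma~\ref{lem:circles}. We do not claim that the bound $2^m m!$ is
optimal. It is attained by the circle, but it gives $8$ for the
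cyclides of Dupin, whose degree is at most $4$.

The second main result of \cite{W26}, on finiteness up to Nash
isotopy, is derived in Section~6 of that paper from the degree bound
for hypersurfaces. Theorem~\ref{thm:main}(4) supplies this bound. We
do not revisit the rest of that derivation.

\end{document}
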